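# Blowups disprove the zero forcing product conjecture and separate zero forcing from maximum nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture that Z(G□H) ≥ Z(G)Z(H)+1 for all graphs G and H with an edge. The inequality fails by a constant factor, even when G = H. We also construct bounded-degree graphs on n vertices with Z ≥ (1−ε)n and maximum nullity M = O(n/log n), so Z/M is unbounded. In the other direction, we prove that Z is bounded by a polynomial in M. Finally, we show that Z is as hard to approximate as directed feedback vertex set, up to a constant factor. All three constructions come from graph blowups.

## 1. Introduction

Graphs are finite, simple and nonempty. In *zero forcing*, a blue vertex with exactly one white neighbor may force that neighbor to become blue. The *zero forcing number* Z(G) is the least size of an initial blue set from which every vertex can be made blue. In *skew forcing* the forcing vertex need not be blue. The corresponding parameter is Z⁻(G) ≤ Z(G).

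The *maximum nullity* M(G) is the largest nullity of a real symmetric matrix whose nonzero off-diagonal entries correspond exactly to the edges of G. Zero forcing was introduced in [1] for the bound M(G) ≤ Z(G).

The *r-blowup* of a graph X replaces each vertex by an independent *cluster* of r vertices and each edge by a complete bipartite graph. Hogben, Palmowski, Roberson and Young [2] analyzed forcing on blowups cluster by cluster. A force into a cluster completes that cluster, while an incomplete cluster can still supply a forcing vertex. The process on clusters is therefore skew forcing on X. We apply this idea to graphs obtained from blowups by adding or deleting edges.

### The product conjecture

Hogben, Lin and Shader [3] proved M(G□H) ≥ M(G)M(H)+1 for Cartesian products of graphs that each have an edge. They asked whether Z satisfies the same inequality. Cameron, Hogben, Kenter, Mojallal and Schuerger [4] stated this as a conjecture.

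**Conjecture.** If G and H each have an edge, then Z(G□H) ≥ Z(G)Z(H)+1.

The conjecture is known when both factors satisfy Z = M [3], and when Z of one factor equals its linear programming relaxation [4]. The analogous conjecture for power domination was recently disproved [5], but that construction relies on the domination step, which zero forcing lacks.

**Theorem A.** The conjecture is false. For m ≥ 5 and r ≥ 2 there is a connected circulant graph G = G(m,r) on mr vertices with

- Z(G) ≥ (m−1)r − 4,
- Z(G□K_m) ≤ m(m−2)r + 2,
- Z(G□G) ≤ m(m−2)r² + 2r.

For example, the 90-vertex graph G = G(5,18) satisfies

Z(G□K₅) ≤ 272 < 273 ≤ Z(G)Z(K₅)+1.

For G = G(5,r) and r → ∞ we get Z(G□G) ≤ (15/16 + o(1)) Z(G)².

### How far can Z be from M?

The conjecture was suggested by the close relation between Z and M. The two agree on graphs with at most seven vertices and on many families. The 5-cycle with a leaf attached to each vertex has Z/M = 3/2 (see [4]). Random graphs have Z − M ≥ 0.14n [6, 7]. Mojallal [8] recently showed that even the linear programming relaxation of Z can exceed M by an arbitrarily large amount.

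To my knowledge, all previous separations over the reals have bounded ratio, and no upper bound on Z in terms of M alone was known.

**Theorem B.**

(i) For each prime p ≡ 1 (mod 4) there are infinitely many connected bipartite graphs G of maximum degree at most 2(p+1) such that, with n = |G|,

Z(G) ≥ (1 − 5/√p) n and M(G) ≤ 24n / log_p n.

(ii) Every graph satisfies Z(G) ≤ 12(tw(G)+1) M(G), where tw is treewidth. Consequently Z(G) = O(M(G)¹⁰ polylog M(G)).

Thus Z is bounded by a polynomial in M but by no linear function of M. Moreover, the supremum of (Z−M)/n is 1.

### Approximation

Computing Z is NP-hard [9, 10]. Cameron, Janssen, Mathew and Zhang [11] gave a (w+1)-approximation for graphs supplied with a path decomposition of width w. I know of no earlier result excluding all constant factors for the unweighted problem.

**Theorem C.** A polynomial-time α-approximation for Z, or for Z⁻, on bipartite graphs of maximum degree at most 10 gives a polynomial-time 5α-approximation for directed feedback vertex set.

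Directed feedback vertex set is hard to approximate within every constant under the Unique Games Conjecture (see [12]). A recent preprint [13] proves that this is NP-hard, even for unweighted digraphs. With that result, Theorem C shows that **approximating Z within any constant factor is NP-hard**. The proof of Theorem C itself uses neither reference.

### Two standard facts

A *fort* is a nonempty vertex set F such that no vertex outside F has exactly one neighbor in F. A *skew fort* is a nonempty set F such that no vertex at all has exactly one neighbor in F. A set is zero forcing if and only if it meets every fort [14], and likewise in the skew case. Indeed, no force can enter an entirely white (skew) fort, and the white vertices of a stalled process form a (skew) fort.

Second, let u₁→v₁, …, u_t→v_t be a chronological list of forces under either rule. The u_i are distinct, the v_i are distinct, and

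(∗) u_i is not adjacent to v_j for i < j.

Under the ordinary rule we also have u_i ≠ v_j for i < j.

## 2. Proof of Theorem A

Let G = G(m,r) have vertex set ℤ_{mr}. The *type* of a vertex is its residue modulo m. There are two kinds of edges:

- *long* edges ij, where i − j ≢ 0, ±1 (mod m);
- *short* edges ij, where i − j = ±1 in ℤ_{mr}.

The long edges form the r-blowup of the complement of C_m, with the types as clusters. The short edges form a Hamiltonian cycle.

**The lower bound on Z(G).** Let u₁→v₁, …, u_t→v_t be the forces from a minimum zero forcing set, so that Z(G) = mr − t. We show that t ≤ r+4. We may assume t ≥ 3.

By (∗), the types of u_i and v_j differ by 0 or ±1 whenever i < j. After applying an automorphism x ↦ ±x + c, we may assume that u₁ has type 0 and v_t has type 0 or 1.

Call the i-th force a *middle* force if 1 < i < t. For a middle force, comparison with u₁ shows that v_i has type in {−1,0,1}. Comparison with v_t shows that u_i has type in {−1,0,1,2}.

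Suppose a middle force uses a long edge. Then u_i is adjacent to the whole cluster of v_i, so the force completes that cluster. Only three clusters are possible, and the cluster of v_t is excluded because it is completed last. Hence at most two middle forces use long edges.

Suppose a middle force uses a short edge. Since m ≥ 5, both of its ends lie in one of the r sets

Q_s = {ms−1, ms, ms+1, ms+2}, 0 ≤ s < r.

Each Q_s is a clique, because 2 and 3 are not congruent to 0 or ±1 modulo m. Two forces cannot lie in the same clique, since the later target would be equal or adjacent to the earlier forcing vertex. Hence at most r middle forces use short edges.

Adding the first and last forces gives t ≤ r+4.

**The product with K_m.** Identify V(K_m) with ℤ_m, and let

W = {(i,j) : j − i ≡ 0 or 1 (mod m)}.

If (i,j) and (i′,j) both lie in W, then i − i′ ≡ 0 or ±1 (mod m). So the subgraph induced by W contains no copy of a long edge. It is therefore exactly the cycle

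(0,0), (0,1), (1,1), (1,2), (2,2), …

of length 2mr. Color blue all vertices outside W, together with two consecutive vertices of the cycle. Forcing then proceeds around the cycle, so

Z(G□K_m) ≤ m²r − 2mr + 2.

**The square.** Define W ⊆ V(G□G) by the same congruence. Then |W| = 2mr², and W spans no copy of a long edge in either coordinate. For each of the r multiples d of m in ℤ_{mr}, the pairs with j − i ∈ {d, d+1} induce a cycle of length 2mr.

A short edge changes j − i by ±1, so there are no edges between these cycles. Coloring the complement of W and two consecutive vertices of each cycle gives

Z(G□G) ≤ m²r² − 2mr² + 2r. ∎

## 3. Layered blowups

For a graph X and an integer T ≥ 1, let X_T have vertex set V(X) × {1,…,T}. Join (u,i) to (v,j) when uv ∈ E(X) and |i−j| = 1. We call V(X) × {i} the i-th *layer*.

The graph X_T is the direct product of X with a path, and it is a spanning subgraph of the T-blowup of X. It is bipartite, by the parity of the layer, and has maximum degree at most 2Δ(X).

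Let κ(X) be the largest nullity of a complex matrix (a_{uv}) such that a_{uv} ≠ 0 exactly when uv ∈ E(X). Such a matrix has zero diagonal and need not be symmetric.

**Lemma 1.** For all X and T,

T·Z⁻(X) ≤ Z⁻(X_T) ≤ Z(X_T) ≤ |X| + (T−1) Z⁻(X),

and

M(X_T) ≤ |X| + (T−1) κ(X).

*Proof.* If F is a skew fort of X, then each F × {i} is a skew fort of X_T. So a skew forcing set of X_T meets every layer in a skew forcing set of X. This gives the first inequality.

For the upper bound on Z, color the first layer and a copy of a minimum skew forcing set of X in each other layer. Once layers 1,…,i are blue, each skew force u→v in X can be imitated by the ordinary force (u,i)→(v,i+1). Thus layer i+1 becomes blue.

Finally, let A be a matrix with graph X_T. Let K_i be the space of null vectors of A that vanish on the first i layers. Then K₀ = ker A, K_T = 0, and dim(K₀/K₁) ≤ |X|.

Let 1 ≤ i < T and z ∈ K_i. The rows of A in layer i give A_{i,i+1} z_{i+1} = 0, where A_{i,i+1} is the block between layers i and i+1 and z_{i+1} is the restriction of z to layer i+1. This block has the pattern used to define κ(X). Hence dim(K_i/K_{i+1}) ≤ κ(X), and summing over i finishes the proof. ∎

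In particular, Z(X_T)/T → Z⁻(X). The same limit is obtained in [2] from full blowups, using a rule that forces several vertices at once. Lemma 1 uses the ordinary rule, so it transfers results from skew forcing to ordinary forcing. Skew forcing was earlier used to give upper bounds for direct products with complete graphs in [15].

## 4. Large girth forces large rank

The *support graph* of a matrix A is the bipartite graph on its rows and columns with an edge ij whenever a_{ij} ≠ 0.

**Theorem 2.** Let A be a complex n×n matrix, and let k ≥ 0 be an integer. If the support graph of A has a perfect matching and girth greater than 4k, then

dim ker A ≤ n/(k+1).

Singular matrices supported on disjoint cycles of length 4k+2 can have nullity n/(2k+1), so the bound is sharp within a factor of two.

The use of matrix scaling to bound rank comes from the work on design matrices in [16, 17]. For regular patterns, the case k = 1 follows from [17]. We use a different scaling, obtained from a perturbation of the functional that defines the Bethe permanent [18].

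*Proof.* Let Γ be the support graph. By the Dulmage–Mendelsohn decomposition, row and column permutations make A block triangular, with square diagonal blocks in which every edge lies in a perfect matching. The nullity of A is at most the sum of the nullities of these blocks. So we may assume that every edge of Γ lies in a perfect matching.

Let P be the polytope of nonnegative edge weightings of Γ with sum 1 at every vertex. Averaging the perfect matchings gives a strictly positive point x⁰ ∈ P.

**Step 1: scaling.** Fix η > 0. With 0 log 0 = 0, let x maximize over P the continuous function

Φ(x) = Σ_e [ x_e log|a_e|² − x_e log x_e + (1+η−x_e) log(1+η−x_e) ].

Every x_e is positive. Otherwise, moving to (1−δ)x + δx⁰ would change Φ by cδ log(1/δ) + O(δ) for some c > 0, and this is positive for small δ.

Put y_e = 1+η−x_e, so 0 < y_e ≤ 1+η. By Lagrange multipliers, there are real numbers α_i and β_j such that on every edge ij,

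log|a_{ij}|² − log x_{ij} − log y_{ij} = α_i + β_j.

Multiplying rows and columns by positive numbers preserves nullity. We may therefore assume that

|a_{ij}|² = x_{ij} y_{ij} on every edge ij. (1)

**Step 2: null vectors cannot concentrate.** Let Az = 0, and fix a column j₀. Since the girth exceeds 4k, distinct nonbacktracking walks of length at most 2k from j₀ have distinct endpoints. These walks form a tree rooted at j₀. For a vertex at depth less than 2k, every neighbor other than its parent is a child.

For 0 ≤ s ≤ k, let L_s be the set of columns at depth 2s. Put w_{j₀} = 1+η. For any other column j of the tree, put w_j = y_{ij}, where i is the parent row of j. Since x sums to 1 at each column, every j ∈ L_s with s < k satisfies

Σ_{i child of j} x_{ij} = w_j − η. (2)

Let i be a child row of such a column j. Using row i of Az = 0, then (1) and Cauchy–Schwarz, we get

x_{ij} y_{ij} |z_j|² = | Σ_{ℓ child of i} a_{iℓ} z_ℓ |² ≤ (1 − x_{ij}) Σ_{ℓ child of i} y_{iℓ} |z_ℓ|².

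Since 1 − x_{ij} ≤ y_{ij}, it follows that

x_{ij} |z_j|² ≤ Σ_{ℓ child of i} w_ℓ |z_ℓ|². (3)

Define

E_s = Σ_{j∈L_s} w_j |z_j|² and μ_s = Σ_{j∈L_s} |z_j|².

Summing (3) and using (2) gives E_{s+1} ≥ E_s − ημ_s for s < k. The sets L_s are disjoint, so Σ_s μ_s ≤ ‖z‖². Hence, for every 0 ≤ s ≤ k,

(1+η) μ_s ≥ E_s ≥ |z_{j₀}|² − η‖z‖².

Summing over s gives

(k+1) |z_{j₀}|² ≤ (1 + (k+2)η) ‖z‖². (4)

**Step 3: the trace.** Let Π be the orthogonal projection onto ker A. The diagonal entry Π_{jj} is the maximum of |z_j|² over z ∈ ker A with ‖z‖ ≤ 1. By (4),

dim ker A = tr Π ≤ n (1 + (k+2)η)/(k+1).

The left side does not depend on the scaling, so we may let η → 0. ∎

## 5. Proof of Theorem B(i)

We use the Ramanujan graphs of Lubotzky, Phillips and Sarnak [19]. Fix a prime p ≡ 1 (mod 4). For every sufficiently large prime q ≡ 1 (mod 4p), there is a connected nonbipartite (p+1)-regular graph X such that:

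- X has h = q(q²−1)/2 vertices;
- X has girth g ≥ 2 log_p q;
- every adjacency eigenvalue other than p+1 has absolute value at most 2√p.

There are infinitely many such q by Dirichlet's theorem.

Let T = ⌈g/4⌉, G = X_T and n = Th. The graph G is bipartite with maximum degree at most 2(p+1). For large q we have T ≥ 2. Any two consecutive layers induce the bipartite double cover of X, which is connected, so G is connected.

**Forcing.** We follow the spectral argument of [7], applied to the skew rule. Let u₁→v₁, …, u_t→v_t be the forces from a minimum skew forcing set of X, and put s = ⌊t/2⌋.

By (∗), no vertex of {u₁,…,u_s} is adjacent to a vertex of {v_{s+1},…,v_{2s}}. The expander mixing lemma gives (p+1)s²/h ≤ 2√p·s, so s ≤ 2h/√p. Thus t ≤ 4h/√p + 1 ≤ 5h/√p. By Lemma 1,

Z(G) ≥ T(h − t) ≥ (1 − 5/√p) n.

**Nullity.** Every matrix in the definition of κ(X) has the bipartite double cover of X as its support graph. This cover is regular and bipartite, so it has a perfect matching. Its girth is at least g > 4(T−1). Theorem 2 gives κ(X) ≤ h/T, and Lemma 1 gives

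M(G) ≤ 2h = 2n/T.

Finally, h ≤ q³ and n ≤ h², so

T ≥ (log_p q)/2 ≥ (log_p h)/6 ≥ (log_p n)/12.

Hence M(G) ≤ 24n/log_p n. ∎

Symmetry was never used. The same nullity bound holds for all complex matrices with the off-diagonal pattern of G.

## 6. Proof of Theorem B(ii)

We adapt the greedy fort selection of [11] from path decompositions to tree decompositions, and arrange that the selected forts yield null vectors of a single matrix. For a vertex set U, let ∂U be the set of vertices outside U that have a neighbor in U.

**Lemma 3.** If G has pairwise disjoint forts F₁,…,F_t with no edges between different forts, then M(G) ≥ t.

*Proof.* We define a symmetric matrix A with graph G. If a vertex v outside all the forts has a neighbor in F_i, then it has at least two. Give the edges from v to F_i nonzero weights with sum zero. Give all other edges weight 1.

For u ∈ F_i, set a_{uu} = −|N(u) ∩ F_i|, and set the other diagonal entries to zero. The indicator vectors of F₁,…,F_t are then linearly independent null vectors of A. ∎

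**Lemma 4.** Suppose V(G) is the disjoint union of S, V₁,…,V_s, there are no edges between different V_i, and no V_i contains a fort of G. Then

Z(G) ≤ |S| + Σ_i |∂V_i|.

*Proof.* For each i, the complement of V_i meets every fort, so it is a zero forcing set. Fix a forcing process from it. At most |∂V_i| of its forces are performed by vertices outside V_i. Let B_i be the set of their targets.

Now start from S ∪ B₁ ∪ … ∪ B_s. The remaining forces of the i-th process are performed by vertices of V_i, whose neighbors all lie in V_i ∪ S. These forces remain valid in their original order, so every V_i becomes blue. ∎

**Selecting the forts.** Put w = tw(G)+1. Take a rooted tree decomposition with bags B_x of size at most w, in which each node has at most two children and the root bag is empty. Let U_x be the union of the bags at x and its descendants.

Process the nodes from the leaves upward. At node x, define

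D_x = U_x ∖ ( B_x ∪ ⋃ {U_y : y is a marked proper descendant of x} ).

If D_x contains a fort of G, mark x and choose such a fort F_x.

A vertex of U_x ∖ B_x occurs only in bags strictly below x, and all its neighbors lie in U_x. Suppose x and y are distinct marked nodes and x is not a descendant of y. If y is below x, then F_x avoids U_y by definition. If x and y are incomparable, then F_x avoids U_y because its vertices occur only below x. Since U_y contains F_y and all its neighbors, the forts F_x and F_y are disjoint and nonadjacent. By Lemma 3, the number t of marked nodes is at most M(G).

**Building a forcing set.** Let R consist of the root, the marked nodes and the children of marked nodes. Let S be the union of their bags. Then

|S| ≤ Σ_{x∈R} |B_x| ≤ 3tw.

Delete R from the tree. For each vertex outside S, the nodes whose bags contain it lie in a single component C of the remaining forest. Let V_C be the set of vertices assigned to C in this way. There are no edges between different sets V_C.

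Let y be the parent of the top node of C. The node y is unmarked, since the children of marked nodes belong to R. Also V_C ⊆ D_y, because C is connected, avoids the marked nodes, and contains a child of y. Hence V_C contains no fort.

Every vertex of ∂V_C occurs both in a bag of C and in a bag of R. It therefore occurs in the bag of a node of R adjacent to C. Each node is adjacent to at most three components, so Σ_C |∂V_C| ≤ 9tw. By Lemma 4,

Z(G) ≤ 12tw ≤ 12(tw(G)+1) M(G).

**Eliminating treewidth.** We use two published results.

- Colin de Verdière [20] defined a minor-monotone parameter ν ≤ M and proved that it equals k on the triangular grid with k vertices per side. This grid is a minor of the 2k×2k square grid.
- Chuzhoy and Tan [21] proved that a graph with no k×k grid minor has treewidth O(k⁹ polylog k).

By the first result, G has no square grid minor of side 2M(G)+2. By the second, tw(G) = O(M(G)⁹ polylog M(G)). The stated bound follows. ∎

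## 7. Proof of Theorem C

Let D be a digraph, and let τ be the least size of a *feedback vertex set*, that is, a set meeting every directed cycle. Acyclicity can be tested in polynomial time, so assume τ ≥ 1.

**Reducing degrees.** Replace each vertex v, of in-degree d and out-degree e, by a directed path

a₁ → … → a_d → v → b₁ → … → b_e.

The i-th incoming arc now enters a_i, and the j-th outgoing arc leaves b_j. Every directed cycle meeting this path passes through v. So feedback vertex sets convert in both directions without increasing their size. We may thus assume that D is loopless and has all in-degrees and out-degrees at most 2.

**The construction.** We use clusters of size two. Let X have vertices p(v,a) and q(v,a), for v ∈ V(D) and a ∈ {1,2}. Its edges are:

- p(v,a)q(v,a), for all v and a;
- p(v,a)q(u,b), for every arc u→v and all a, b ∈ {1,2}.

Then Δ(X) ≤ 5. Put T = |X| and G = X_T. The graph G is bipartite, has maximum degree at most 10, and can be built in polynomial time.

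**From feedback sets to forcing sets.** Let S be a minimum feedback vertex set. In X, color the four vertices belonging to each v ∈ S.

Take the vertices v of D − S in topological order. At its turn, p(v,a) can skew-force q(v,a), since its other neighbors belong to vertices of S or to earlier vertices. Next take the vertices in reverse order. For the same reason, q(v,a) can force p(v,a).

Hence Z⁻(X) ≤ 4τ, and Lemma 1 gives

Z⁻(G) ≤ Z(G) ≤ T + 4τ(T−1) ≤ 5τT. (5)

**From forcing sets to feedback sets.** For a directed cycle C of D, let

F_C = {q(v,a) : v ∈ C, a ∈ {1,2}}.

Suppose p(w,a) has a neighbor in F_C. Then w lies on C or has an in-neighbor on C. In either case w has an in-neighbor u on C, so p(w,a) is adjacent to both q(u,1) and q(u,2). No q-vertex has a neighbor in F_C. Thus F_C is a skew fort of X, and each F_C × {i} is a skew fort of G.

Let B be any zero forcing set or skew forcing set of G. For each layer i, put

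S_i = {v ∈ V(D) : (q(v,a), i) ∈ B for some a}.

Since B meets every F_C × {i}, each S_i is a feedback vertex set. The smallest S_i has size at most |B|/T. If B is an α-approximate solution for Z or for Z⁻, then (5) shows that this size is at most 5ατ.

The argument also gives τT ≤ Z⁻(G) ≤ Z(G) ≤ 5τT. So the reduction applies equally to algorithms that only estimate the optimum. ∎

## 8. Remaining questions

Theorem A leaves open whether Z(G□H) ≥ c·Z(G)Z(H) holds for some absolute constant c > 0. Any such c is at most 15/16.

Let f(k) be the largest value of Z(G) over graphs with M(G) ≤ k. Theorem B shows that f(k) ≤ k^{10+o(1)}, and that f(k) is at least a positive constant times k log k for infinitely many k. The true order of f remains open.
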